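# The Dedekind–Frobenius determinant of an arbitrary finite semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We factor the determinant $\theta_S=\det[x_{st}]_{s,t\in S}$ into irreducible polynomials for every finite semigroup $S$, over every algebraically closed field, and we determine when it vanishes. For block groups over $\mathbb C$ we give a closed formula in terms of the multiplication table and the representations of the maximal subgroups. Steinberg's factorization for commutative semigroups is a special case.

## 1. Introduction

### Previous results

Frobenius factored $\theta_S$ for groups, Wilf and Lindström for semilattices, and Wood [W2] for commutative chain rings. The determinant is nonzero exactly when the semigroup algebra is Frobenius [St1, Theorem 2.1]; the proof given there works over any infinite field. Steinberg factored $\theta_S$ over $\mathbb C$ for inverse semigroups and, as his main theorem, for commutative semigroups [St1, Theorem 6.14].

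Shahzamanian went on to treat semigroups with commuting idempotents [Sh1] and the $\ll$-smooth and $\lll$-smooth semigroups [Sh2, Sh3]. For these classes, a Möbius change of variables reduces $\theta_S$ to smaller polynomial determinants indexed by idempotents. The method is applied to layered Catalan monoids in [Sh4], and the commutative theory is adapted to suitable finite fields in [Sh5].

All the semigroups in these factorization theorems are *block groups*: each $\mathscr R$-class and each $\mathscr L$-class contains at most one idempotent.

### New results

* **Theorem A** gives the irreducible factors of $\theta_S$, their multiplicities and the constant, with no hypothesis on $S$ or on the characteristic. The factor attached to an irreducible representation $\rho$ is constructed from the lowest $\mathscr J$-class, possibly non-regular, in whose Schützenberger representation $\rho$ occurs. Vanishing is decided by composition multiplicities and by one numerical matrix for each $\rho$.
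* **Theorem B** puts the factors and the numerical matrices in closed form for all block groups over $\mathbb C$. It needs no smoothness hypothesis, and it gives the factorization into irreducibles for each of the classes above.

Section 5 treats $\mathscr J$-trivial semigroups and finite rings. As in Frobenius's theorem, the irreducible representations are taken as given.

### Sources of ideas

It is classical that, once a Frobenius form is known, $\theta_S$ becomes the determinant of the regular representation after a linear substitution (see [F] and [L, §16]). This is the idea behind Lemma 3. The main new step is Proposition 2, which finds the socle from Green's relations without knowing a Frobenius form.

Our cell modules are of the kind studied by May [M]. Looking for the socle in a lowest cell is an idea used by König and Xi for cellular algebras [KX]. Section 4 draws on the description of projective modules in [DHST, MS], and its truncated product is a variant of one in [Sh1].

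## 2. The general theorem

Let $K$ be algebraically closed, $n=|S|$ and $A=KS$. We do not assume that $A$ has an identity. Extend $s\mapsto x_s$ to a linear map $x$ on $A$. We identify a specialization of the variables with a linear functional on $A$.

### Irreducible representations

Let $\operatorname{Irr}$ be a complete set of inequivalent nonzero irreducible representations $\rho\colon S\to M_{d_\rho}(K)$. Columns form a simple left module $V_\rho$, and rows form a simple right module $V_\rho^*$. Write $[M:\rho]$ for the corresponding composition multiplicity in a left or right module $M$.

The map $A\to\prod_\rho M_{d_\rho}(K)$ is onto, with nilpotent kernel $\operatorname{rad}A$. Choose preimages $a^\rho_{ij}\in A$ of the matrix units $E^\rho_{ij}$. This amounts to solving a linear system. Over $\mathbb C$ one may take the columns of $P^\dagger(PP^\dagger)^{-1}$, where $P_{(\rho,i,j),s}=\rho(s)_{ij}$ and $\dagger$ denotes conjugate transpose.

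Put
$$\varepsilon_\rho=1-\bigl(1-(a^\rho_{11})^n\bigr)^n\in A .$$
Since $(a-a^2)^n=0$ for $a=a_{11}^\rho$, this is an idempotent preimage of $E^\rho_{11}$. Thus $[M:\rho]$ equals $\dim\varepsilon_\rho M$ for a left module and $\dim M\varepsilon_\rho$ for a right module. The multiplicities of $\rho$ in the right and left regular representations are
$$m_\rho=\dim A\varepsilon_\rho,\qquad m'_\rho=\dim\varepsilon_\rho A .$$

### Cells

For a $\mathscr J$-class $J$, put $I_J=S^1JS^1$ and $I_J^-=I_J\setminus J$. Order the $\mathscr J$-classes by inclusion of the ideals $I_J$. Regard $KJ=KI_J/KI_J^-$ as an $A$-bimodule.

We recall the Schützenberger representations [CP, §§2.4, 3.5]. Fix $u\in J$. Its $\mathscr H$-class $\Gamma$ is a group with identity $u$ under $(pu)*(uq)=puq$. Let $p_1u,\dots,p_\alpha u$ represent the $\mathscr H$-classes in the $\mathscr L$-class of $u$, and let $uq_1,\dots,uq_\beta$ represent those in its $\mathscr R$-class. By Green's lemma, each element of $J$ is uniquely $p_kgq_l$ with $g\in\Gamma$.

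This identifies $KJ$ with $M_{\alpha\times\beta}(K\Gamma)$, and the actions become
$$s\cdot X\cdot t=L_J(s)\,X\,R_J(t).$$
Here $L_J(s)_{k'k}=g$ if $sp_ku=p_{k'}g$, and $R_J(t)_{ll'}=g$ if $uq_lt=gq_{l'}$. All other entries are zero.

A *cell* is a pair $\kappa=(J,\sigma)$, where $\sigma$ is an irreducible representation of $\Gamma$, taken up to equivalence. Applying $\sigma$ to the entries of $L_J$ and $R_J$ gives a left $A$-module $L_\kappa=V_\sigma^{\alpha}$ and a right $A$-module $R_\kappa=(V_\sigma^*)^{\beta}$. Define
$$\iota\colon L_\kappa\otimes R_\kappa\to KJ,\qquad \iota(v\otimes w)=\sum_{k,g,l}\bigl(w_l\,\sigma(g^{-1})\,v_k\bigr)\,p_kgq_l .$$
A change of the summation variable $g$ shows that $\iota$ is a bimodule map. It is injective in every characteristic, because the matrix coefficients of $\sigma$ are linearly independent.

### Admissibility

Call $\kappa=(J,\sigma)$ the *right foot* of $\rho$, and write $\kappa=\mathbf r(\rho)$, if $[R_\kappa:\rho]=1$ and every other cell $\kappa'=(J',\sigma')$ with $[R_{\kappa'}:\rho]\ne0$ has $J'>J$. Define the *left foot* $\mathbf l(\rho)$ in the same way from the modules $L_\kappa$.

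We call $S$ **admissible** if the following two conditions hold.

**(i)** Every $\rho$ has both feet, and the maps $\mathbf r,\mathbf l$ are injective with the same image. We then define $\tilde\rho$ by $\mathbf l(\tilde\rho)=\mathbf r(\rho)$.

**(ii)** For all $\rho$ we have $d_{\tilde\rho}=d_\rho$ and $m'_{\tilde\rho}=m_\rho$. Moreover $\sum_\rho d_\rho m_\rho=n$.

These conditions involve only degrees and composition multiplicities. In characteristic zero they can be read from characters.

Assume (i), and let $\kappa=\mathbf r(\rho)=(J_\rho,\sigma)$. The spaces $\varepsilon_{\tilde\rho}L_\kappa$ and $R_\kappa\varepsilon_\rho$ are lines; let $v$ and $w$ span them. Regard $c_\rho=\iota(v\otimes w)$ as an element of $A$ supported on $J_\rho$. Choose $u_\rho$ in its support, and scale $c_\rho$ so that $u_\rho$ has coefficient $1$. Put
$$z_\rho=c_\rho\varepsilon_\rho\in A,\qquad \phi_\rho(a)=\text{the coefficient of }u_\rho\text{ in }a .$$
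Since $z_\rho\equiv c_\rho$ modulo $KI^-_{J_\rho}$, we have $\phi_\rho(z_\rho)=1$.

Choose bases of the spaces $A\varepsilon_\rho$ and $\varepsilon_{\tilde\rho}A$. Let $N_\rho$ be the matrix of the pairing
$$\varepsilon_{\tilde\rho}A\times A\varepsilon_\rho\to K,\qquad(a,b)\mapsto\phi_\rho(ab).$$
If (ii) also holds, let $U$ and $U'$ be the $n\times n$ matrices of the maps
$$t\mapsto(t\,a^\rho_{i1}\varepsilon_\rho)_{\rho,i}\in\bigoplus_\rho(A\varepsilon_\rho)^{d_\rho},\qquad s\mapsto(\varepsilon_{\tilde\rho}a^{\tilde\rho}_{1i}\,s)_{\rho,i}\in\bigoplus_\rho(\varepsilon_{\tilde\rho}A)^{d_\rho},$$
with $S$ as the basis of $A$. Finally, put
$$Z_\rho=\bigl[\,x(a^{\tilde\rho}_{i1}\,z_\rho\,a^\rho_{1j})\,\bigr]_{1\le i,j\le d_\rho}.$$

**Theorem A.** *Let $S$ be a finite semigroup and $K$ an algebraically closed field. If $S$ is not admissible, then $\theta_S=0$ over $K$. If $S$ is admissible, then $U$ and $U'$ are invertible and*
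$$\boxed{\ \theta_S=\det U\,\det U'\prod_{\rho\in\operatorname{Irr}}(\det N_\rho)^{d_\rho}\,(\det Z_\rho)^{m_\rho}.\ }$$
*Thus $\theta_S\neq0$ if and only if $S$ is admissible and every $N_\rho$ is nonsingular. In that case the polynomials $\det Z_\rho$ are irreducible and pairwise non-proportional. The factor $\det Z_\rho$ has degree $d_\rho$ and involves only the variables of the principal ideal $I_{J_\rho}$.*

Some numerical determinants are unavoidable. Every square $0/1$ matrix occurs in this way already for monoids whose nonidentity elements are nilpotent [St1, Proposition 5.4].

## 3. Proof of Theorem A

**Lemma 1.** *The left module $KJ\varepsilon_\rho$ is a direct sum of $\sum_\sigma[R_{(J,\sigma)}:\rho]$ nonzero submodules. The dual statement holds for $\varepsilon_\rho KJ$.*

*Proof.* Let $Q$ be the left $K\Gamma$-module spanned by the rows of the idempotent matrix $R_J(\varepsilon_\rho)$. It is projective, and
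$$[R_{(J,\sigma)}:\rho]=\dim R_{(J,\sigma)}\varepsilon_\rho=\dim V_\sigma^*\otimes_{K\Gamma}Q .$$
The last number counts the indecomposable summands of $Q$ with top $V_\sigma$.

The module $KJ\varepsilon_\rho$ consists of the matrices whose rows lie in $Q$, and $S$ acts on it by left multiplication by matrices over $K\Gamma$. A decomposition $Q=\bigoplus Q_i$ therefore gives a decomposition $KJ\varepsilon_\rho=\bigoplus Q_i^\alpha$ of $A$-modules. ∎

Suppose that $A$ is quasi-Frobenius, that is, unital and self-injective. We use the following results of Nakayama [L, §§15–16]. There is a permutation $\nu$ of $\operatorname{Irr}$ such that
$$\operatorname{soc}(A\varepsilon_\rho)\cong V_{\nu\rho},\qquad\operatorname{soc}(\varepsilon_{\nu\rho}A)\cong V_\rho^*,\qquad A\varepsilon_\rho\cong(\varepsilon_{\nu\rho}A)^* .$$
The left and right socles of $A$ coincide. If $A$ is Frobenius, then also $d_{\nu\rho}=d_\rho$.

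In particular, the socle is a bimodule over $A/\operatorname{rad}A$, and $\varepsilon_\pi(\operatorname{soc}A)\varepsilon_\rho$ has dimension $\delta_{\pi,\nu\rho}$. Hence
$$\operatorname{soc}A=\bigoplus_\rho\Sigma_\rho,\qquad\Sigma_\rho\cong V_{\nu\rho}\otimes V_\rho^*,$$
where the $\Sigma_\rho$ are minimal two-sided ideals.

**Proposition 2.** *If $A$ is quasi-Frobenius, then (i) holds and $\tilde\rho=\nu\rho$. The ideal $\Sigma_\rho$ lies in $KI_{J_\rho}$ and maps injectively to $KJ_\rho$. The element $z_\rho$ spans $\varepsilon_{\tilde\rho}\Sigma_\rho\varepsilon_\rho$.*

*Proof.* Put $\varepsilon=\varepsilon_\rho$ and $\varepsilon'=\varepsilon_{\nu\rho}$. Every nonzero submodule of $A\varepsilon$ contains its simple socle $\Sigma_\rho\varepsilon$, and dually for $\varepsilon'A$. So for every ideal $I$ of $S$,
$$KI\varepsilon\neq0\iff\Sigma_\rho\subseteq KI\iff\varepsilon'KI\ne0.\tag{1}$$

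Let $I$ be the smallest ideal with $\Sigma_\rho\subseteq KI$, namely the ideal generated by the supports of the elements of $\Sigma_\rho$. By (1), some $u\in I$ has $u\varepsilon\ne0$. Applying (1) to $S^1uS^1$ gives $I=S^1uS^1$. Let $J$ be the $\mathscr J$-class of $u$.

If $KJ'\varepsilon\ne0$ or $\varepsilon'KJ'\neq0$ for a $\mathscr J$-class $J'$, then (1) applied to $I_{J'}$ gives $J'\ge J$. Also, by (1) and the minimality of $I$,
$$KI_J^-\varepsilon=0=\varepsilon'KI_J^- .$$
Therefore $\Sigma_\rho\cap KI_J^-=0$, and the projection $KI\varepsilon\to KJ\varepsilon$ is an isomorphism.

It follows that $KJ\varepsilon$ is isomorphic to a nonzero submodule of $A\varepsilon$. It has simple socle $V_{\nu\rho}$, so it is indecomposable. By Lemma 1, $\sum_\sigma[R_{(J,\sigma)}:\rho]=1$, and $\rho$ has a right foot $\kappa=(J,\sigma)$. Dually, $\nu\rho$ has a left foot $(J,\sigma')$ with the same $J$.

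Let $w$ span $R_\kappa\varepsilon$. The map $v\mapsto\iota(v\otimes w)$ embeds $L_\kappa$ in $KJ\varepsilon$. Hence
$$\operatorname{soc}L_\kappa\cong V_{\nu\rho}.$$
This forces $\sigma'=\sigma$, and it shows that $\kappa$ determines $\rho$. So $\mathbf r$ is injective and $\mathbf r=\mathbf l\circ\nu$. This proves (i) and $\tilde\rho=\nu\rho$.

Finally, $\varepsilon'L_\kappa=Kv$ is a line and $\varepsilon'\operatorname{soc}L_\kappa\ne0$, so $v\in\operatorname{soc}L_\kappa$. Thus $\iota(v\otimes w)$ spans $\varepsilon'\operatorname{soc}(KJ\varepsilon)$. Its preimage in $KI\varepsilon$ is $c_\rho\varepsilon=z_\rho$, which therefore spans $\varepsilon'\operatorname{soc}(A\varepsilon)=\varepsilon'\Sigma_\rho\varepsilon$. ∎

Suppose now that $A$ is Frobenius. Make $M_{d_\rho}(K)$ a bimodule by $s\cdot X\cdot t=\tilde\rho(s)X\rho(t)$. Call a basis $(z^\rho_{ij})$ of $\Sigma_\rho$ *standard* if $E_{ij}\mapsto z^\rho_{ij}$ is a bimodule isomorphism.

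**Lemma 3.** *For any standard bases there is a constant $c$ such that*
$$\theta_S=c\prod_\rho\det[x(z^\rho_{ij})]^{m_\rho}.$$
*The displayed determinants are irreducible and pairwise non-proportional.*

*Proof.* Let $\lambda_0$ be a Frobenius form. Every functional has the form $\lambda_a(b)=\lambda_0(ba)$ for some $a\in A$. The matrix $[\lambda_a(st)]$ is $[\lambda_0(st)]$ times the matrix of right multiplication by $a$. Hence
$$\theta_S(\lambda_a)=\theta_S(\lambda_0)\prod_\rho\det\rho(a)^{m_\rho}.\tag{2}$$
Since $z^\rho_{ij}a=\sum_l\rho(a)_{jl}z^\rho_{il}$, we also have
$$[\lambda_a(z^\rho_{ij})]=[\lambda_0(z^\rho_{ij})]\,\rho(a)^{T}.\tag{3}$$

The $z^\rho_{ij}$ are linearly independent, so the left side of (3) is invertible for some $a$. Thus $[\lambda_0(z^\rho_{ij})]$ is invertible. Equations (2) and (3) now give the formula at every specialization, and hence as a polynomial identity.

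All the linear forms $x(z^\rho_{ij})$ together are linearly independent. The factors are therefore generic determinants in disjoint sets of variables. ∎

*Proof of Theorem A.* If $\theta_S\neq0$, then $A$ is Frobenius. Proposition 2 gives (i). Nakayama's results and $A\cong\bigoplus(A\varepsilon_\rho)^{d_\rho}$ give (ii). So $S$ is admissible.

Now let $S$ be admissible. Let $\varepsilon$ be an idempotent lifting the identity of $A/\operatorname{rad}A$. By (ii),
$$\dim A\varepsilon=\sum d_\rho m_\rho=n,\qquad\dim\varepsilon A=\sum d_\rho m'_\rho=n .$$
Thus $\varepsilon$ is an identity of $A$. The element $\sum_{\rho,i}a^\rho_{i1}\varepsilon_\rho a^\rho_{1i}$ is congruent to it modulo the radical, so it is a unit. This unit annihilates $\ker U$ from the right and $\ker U'$ from the left. Hence $U$ and $U'$ are invertible.

Define a functional by
$$\lambda(a)=\sum_{\rho}\sum_{i=1}^{d_\rho}\phi_\rho\bigl(\varepsilon_{\tilde\rho}a^{\tilde\rho}_{1i}\;a\;a^\rho_{i1}\varepsilon_\rho\bigr).$$
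By construction $[\lambda(st)]=U'^{\,T}\bigl(\bigoplus_\rho N_\rho^{\oplus d_\rho}\bigr)U$. Therefore
$$\theta_S(\lambda)=\det U\det U'\prod_\rho(\det N_\rho)^{d_\rho}.\tag{4}$$
If $\theta_S=0$, then (4) shows that both sides of the asserted formula vanish.

If $\theta_S\ne0$, Proposition 2 shows that $z^\rho_{ij}=a^{\tilde\rho}_{i1}z_\rho a^\rho_{1j}$ is a standard basis of $\Sigma_\rho$, with $z^\rho_{11}=z_\rho$. The matrix-unit relations give
$$\lambda(z^\rho_{ij})=\delta_{ij}\phi_\rho(z_\rho)=\delta_{ij}.$$
So the constant in Lemma 3 is $\theta_S(\lambda)$, and (4) gives the formula. The remaining assertions follow from Lemma 3 and from $\Sigma_\rho\subseteq KI_{J_\rho}$. ∎

The proof shows that $\lambda$ is a Frobenius form whenever $A$ has one.

## 4. A closed formula for block groups

In this section $K=\mathbb C$ and $S$ is a block group. We use the following standard facts; see [P]. The idempotents of $S$ generate a $\mathscr J$-trivial semigroup. Each regular element $g$ has a unique inverse $g^{-1}$. The regular elements form a groupoid $\mathcal G$, in which $gh$ is defined when $g^{-1}g=hh^{-1}$. Its components are the regular $\mathscr J$-classes.

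If $A$ is unital, then every $s$ is fixed on each side by some element of $S$, and hence by an idempotent. We assume this property of $S$ throughout, since otherwise $\theta_S=0$.

Order the idempotents by $h\le e\iff he=eh=h$. The idempotents $e$ with $se=s$ generate a $\mathscr J$-trivial semigroup. Its zero $s^*$ is the least such idempotent. Define $s^+$ dually. Then
$$(st)^*\le t^*,\qquad(st)^+\le s^+,$$
and $g^*=g^{-1}g$ and $g^+=gg^{-1}$ for $g\in\mathcal G$.

For an idempotent $e$, let $G_e$ be its maximal subgroup, and put
$$\widetilde L_e=\{t:t^*=e\},\qquad\widetilde R_e=\{s:s^+=e\},\qquad\eta_e=\Bigl(e\prod_{h<e}(e-h)\Bigr)^{n}.$$
The product runs over idempotents, in any fixed order. Define integral linear forms
$$y_u=x(\eta_{u^+}\,u\,\eta_{u^*})\qquad(u\in S).$$

By the Clifford–Munn–Ponizovskiĭ theorem [St2, Chapter 5], the irreducible representations are as follows. Fix an idempotent $e$ in each regular $\mathscr J$-class $D$. Let $r_1=e,r_2,\dots$ represent the $\mathscr H$-classes in its $\mathscr L$-class. For an irreducible unitary representation $\tau$ of $G_e$, extended by zero to $S$, put
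$$\rho(s)=\bigl[\tau(r_a^{-1}sr_b)\bigr]_{a,b}.$$
We write $\rho=(e,\tau)$ and identify $V_\tau$ with the first block of $V_\rho$. The idempotents of $D$ act as the projections onto the blocks. Elements strictly $\mathscr J$-below $D$ act as zero.

**Theorem B.** *Let $S$ be an admissible block group. For each $\rho$ there is a function $F_\rho\colon S\to M_{d_\rho}(\mathbb C)$, unique up to a scalar of modulus one, which vanishes off $J_\rho$ and satisfies*
$$F_\rho(su)=\tilde\rho(s)F_\rho(u),\quad F_\rho(us)=F_\rho(u)\rho(s)\quad(u\in J_\rho,\ s\in S),\qquad\sum_{u,i,j}|F_\rho(u)_{ij}|^2=d_\rho^2 .$$

*Write $\rho=(e,\tau)$ and $\tilde\rho=(f,\tilde\tau)$, and define a matrix $M_\rho$ as follows. Its columns are indexed by pairs $(t,v)$. Here $t$ runs over representatives of $\widetilde L_e/G_e$, and $v$ runs over an orthonormal basis of the vectors in $V_\tau$ fixed by the stabilizer of $t$. Its rows are indexed by pairs $(s,v')$ obtained in the same way from $G_f\backslash\widetilde R_f$ and $V_{\tilde\tau}$. Its entries are*
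$$\sqrt{\frac{|G_fs|\,|tG_e|}{\deg\tilde\tau\,\deg\tau}}\;\;v'^\dagger F_\rho(st)\,v .$$
*Then $M_\rho$ is square of size $m_\rho$, and*
$$\boxed{\ \theta_S=\omega\prod_{\rho}(\det M_\rho)^{d_\rho}\,\det\Bigl(\sum_{u\in J_\rho}\overline{F_\rho(u)}\,y_u\Bigr)^{m_\rho},\qquad|\omega|=1 .\ }$$
*If $\theta_S\ne0$, the nonconstant factors are irreducible and pairwise non-proportional.*

The exact value of $\omega$ is given in the proof. Since $\theta_S$ has integer coefficients, the rest of the formula already determines $\omega$ up to sign when $\theta_S\ne0$.

**Lemma 4.** *Let $u,s\in S$.*

1. *If $g\in\mathcal G$ and $u^*\le g^+$, then $ug\mathrel{\mathscr R}u$, $(ug)^+=u^+$ and $(ug)^*=g^{-1}u^*g$. In particular, $(ug)^*=g^*$ if and only if $u^*=g^+$.*
2. *$us\mathrel{\mathscr J}u$ if and only if $u^*s\mathrel{\mathscr R}u^*$.*
3. *If $u^*<e$, then $u\eta_e=0$. Moreover, $u\eta_{u^*}-u$ is supported strictly $\mathscr J$-below $u$.*

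*The dual statements also hold.*

*Proof.* (1) We have $ugg^{-1}=u$, which gives the first two claims. The map $h\mapsto g^{-1}hg$ is an order isomorphism from the idempotents below $g^+$ onto those below $g^*$. For such $h$, we have $uh=u$ if and only if $ug\cdot g^{-1}hg=ug$. This gives the remaining claims.

(2) If $us\mathrel{\mathscr J}u$, stability gives $usr=u$ for some $r\in S^1$. The idempotent power of $u^*sru^*$ is at most $u^*$ and fixes $u$, so it equals $u^*$. Hence $u^*s\mathrel{\mathscr R}u^*$. The converse holds because $\mathscr R$ is a left congruence.

(3) Let $T$ be the $\mathscr J$-trivial semigroup generated by the idempotents $h<e$. Right multiplication by $e-h$ on $\mathbb CT$ is triangular for the $\mathscr J$-order of $T$. Its diagonal entry at $t$ is zero if $th=t$. Each $t\in T$ ends in some generator $h$, and then $th=t$.

So $\prod_{h<e}(e-h)$ acts nilpotently on $\mathbb CT$, and $T\eta_e=0$. If $u^*<e$, then $u\eta_e=uu^*\eta_e=0$. Finally, $\eta_e-e\in\mathbb CT$, and no element of $T$ is $\mathscr R$-equivalent to $e$. The last claim therefore follows from (2). ∎

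*Proof of Theorem B.*

**Step 1: truncating the table.** Define a bilinear operation on $\mathbb CS$ by
$$s\bullet t=\begin{cases}st,&\text{if }(st)^+=s^+\text{ and }(st)^*=t^*,\\0,&\text{otherwise.}\end{cases}$$
Here $0$ is the zero vector. By Lemma 4(3), the families $(\eta_{s^+}s)$, $(t\eta_{t^*})$ and $(\eta_{u^+}u\eta_{u^*})$ are unitriangular bases of $A$. In particular, the $y_u$ are independent variables. Extend $u\mapsto y_u$ linearly to a map $y$.

Lemma 4(3) also gives $x(\eta_{s^+}s\cdot t\eta_{t^*})=y(s\bullet t)$. Hence
$$\theta_S=\det[\,y(s\bullet t)\,].\tag{5}$$

**Step 2: a unitary bimodule.** Restrict each $\rho$ to its own component of $\mathcal G$, and extend it by zero to the other components. This identifies the groupoid algebra $\mathbb C\mathcal G$ with $\prod_\rho M_{d_\rho}(\mathbb C)$. Under this identification $g^{-1}$ is the adjoint of $g$.

Make $S$ an orthonormal basis of $\mathbb CS$. For $g\in\mathcal G$, put $u\circ g=ug$ if $u^*=g^+$, and $u\circ g=0$ otherwise. Define $g\circ u$ dually. By Lemma 4(1), these are unital right and left actions of $\mathbb C\mathcal G$. They preserve each $\mathbb CJ$, and $g^{-1}$ acts as the adjoint of $g$.

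For $s\in S$, let $[s]\in\mathbb C\mathcal G$ be the sum of the elements $hs$ over all idempotents $h$ with $hs\mathrel{\mathscr R}h$. If $\rho$ belongs to the class $D$, the $\rho$-component of $[s]$ is
$$\sum_{h^2=h\in D}\rho(hs)=\rho(s).$$
The dual sum has the same components, so it also equals $[s]$. By Lemma 4(2), $s$ acts on either side of the bimodule $\mathbb CJ$ as $[s]$ does under $\circ$. The elements $[s]$ span $\mathbb C\mathcal G$. Hence the two $\circ$-actions commute, and each $\mathbb CJ$ is a semisimple $A$-bimodule.

Over $\mathbb C$ we have $\mathbb CJ=\bigoplus_\sigma\iota(L_{(J,\sigma)}\otimes R_{(J,\sigma)})$. By (i), the simple bimodule $V_{\tilde\rho}\otimes V_\rho^*$ therefore occurs exactly once in $\mathbb CJ_\rho$. The equations for $F_\rho$ say that it is a bimodule map from $\mathbb CJ_\rho$ to this simple bimodule. This proves existence and uniqueness.

Extend $F_\rho$ linearly to $\mathbb CS$, and give $M_{d_\rho}(\mathbb C)$ the Hilbert–Schmidt inner product. Both $F_\rho$ and its adjoint $F_\rho^\dagger$ are $\mathbb C\mathcal G$-bimodule maps. Schur's lemma and the normalization give
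$$F_\pi F_\rho^\dagger=\delta_{\pi\rho}\,\mathrm{id}.\tag{6}$$
Put
$$c^\rho_{ij}=F_\rho^\dagger(E_{ij})=\sum_{u\in J_\rho}\overline{F_\rho(u)_{ij}}\;u .$$

**Step 3: the factors.** Suppose that $\theta_S\ne0$. By Proposition 2, $\Sigma_\rho$ projects isomorphically onto the unique copy of $V_{\tilde\rho}\otimes V_\rho^*$ in $\mathbb CJ_\rho$. So it has a standard basis with $z^\rho_{ij}-c^\rho_{ij}\in\mathbb CI^-_{J_\rho}$.

Fix $\rho,i,j$, and write $z=z^\rho_{ij}$ and $c=c^\rho_{ij}$. Let $h$ be the idempotent whose block in $V_\rho$ contains $j$. Let $h'$ be the idempotent whose block in $V_{\tilde\rho}$ contains $i$. Then $c=h'\circ c\circ h$. So every $u$ in the support of $c$ has $u^+=h'$ and $u^*=h$.

The matrix unit $\epsilon=E^\rho_{jj}\in\mathbb C\mathcal G$ lies in $\mathbb CG_h$, so we may also view it as an element of $A$. In $A$ we have $c\epsilon=c\circ\epsilon=c$ and $z\epsilon=z$.

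We claim that $u\epsilon\eta_h=0$ for every $u\in I^-_{J_\rho}$. Replacing $u$ by $uh$, we may assume that $u^*\le h$.

* If $u^*<h$, then $(ug)^*<h$ for all $g\in G_h$ by Lemma 4(1). Lemma 4(3) then gives the claim.
* If $u^*=h$, then $u\epsilon=u\circ\epsilon=0$. Indeed, $\rho$ does not occur in the right module $\mathbb CJ$ for any $J<J_\rho$.

It follows that $c\eta_h=c\epsilon\eta_h=z\epsilon\eta_h=z\eta_h$. Since $\rho(\eta_h)=\rho(h)$ and $\tilde\rho(\eta_{h'})=\tilde\rho(h')$, we obtain $\eta_{h'}c\eta_h=z$. In other words,
$$x(z^\rho_{ij})=y(c^\rho_{ij})=\sum_{u\in J_\rho}\overline{F_\rho(u)_{ij}}\,y_u .$$
Lemma 3 now gives the stated factors, their multiplicities and their irreducibility.

Let $\xi=\sum_\rho\operatorname{tr}F_\rho$, and specialize $y_u$ to $\xi(u)$. By (6), $\xi(c^\rho_{ij})=\delta_{ij}$. Together with (5), this gives
$$\theta_S=\det[\xi(s\bullet t)]\;\prod_\rho\det\Bigl(\sum_u\overline{F_\rho(u)}\,y_u\Bigr)^{m_\rho}.\tag{7}$$
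If $\theta_S=0$, then $\det[\xi(s\bullet t)]=0$ by (5). So (7) holds in that case too.

**Step 4: the constant.** Lemma 4(1), applied to $st$, gives $s\bullet(t\circ g)=(s\bullet t)\circ g$. Dually, $(g\circ s)\bullet t=g\circ(s\bullet t)$.

For each $\rho$, let $b$ run over an orthonormal basis of $\mathbb CS\circ E^\rho_{11}$, and let $b'$ run over one of $E^{\tilde\rho}_{11}\circ\mathbb CS$. Both spaces have dimension $m_\rho$, by Step 2 and (ii). The vectors $b\circ E^\rho_{1j}$ form an orthonormal basis of $\mathbb CS$, and so do the vectors $E^{\tilde\rho}_{i1}\circ b'$. Let $B$ and $B'$ be the unitary matrices with these columns.

We have
$$\xi\bigl((E^{\tilde\pi}_{i1}\circ b')\bullet(b\circ E^\rho_{1j})\bigr)=\delta_{\pi\rho}\,\delta_{ij}\,F_\rho(b'\bullet b)_{11}.$$
Therefore
$$\det[\xi(s\bullet t)]=\omega\prod_\rho\det\bigl[F_\rho(b'\bullet b)_{11}\bigr]^{d_\rho},\qquad\omega=(\det B\det B')^{-1}.\tag{8}$$

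It remains to choose the bases. Let $\mathbf e_1$ be the first coordinate vector, and let $G_t$ be the stabilizer of $t$ in $G_e$. For each column index $(t,v)$ of $M_\rho$, put
$$b_{t,v}=\sqrt{|tG_e|/\deg\tau}\;\;t\circ(v\mathbf e_1^\dagger),$$
where $v\mathbf e_1^\dagger$ lies in the $\rho$-component of $\mathbb C\mathcal G$.

The space $\mathbb CS\circ E^\rho_{11}$ is spanned by the vectors $t\circ(v\mathbf e_1^\dagger)$ with $t$ an orbit representative and $v\in V_\tau$ arbitrary. Averaging $v$ over $G_t$ does not change such a vector. So the $b_{t,v}$ span this space.

Vectors from different orbits are orthogonal. For $G_t$-fixed vectors $v$ and $w$, the inner product of $t\circ(v\mathbf e_1^\dagger)$ with $t\circ(w\mathbf e_1^\dagger)$ is the coefficient of $t$ in $t\circ(vw^\dagger)$. By Fourier inversion in $G_e$, this coefficient is
$$\frac{\deg\tau}{|G_e|}\sum_{g\in G_t}w^\dagger\tau(g^{-1})v=\frac{\deg\tau}{|tG_e|}\,w^\dagger v .$$
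Thus the $b_{t,v}$ form an orthonormal basis.

Dually, take $b'_{s,v'}=\sqrt{|G_fs|/\deg\tilde\tau}\;(\mathbf e_1v'^\dagger)\circ s$. Since $s\bullet t=f\circ(st)\circ e$, we have $v'^\dagger F_\rho(s\bullet t)v=v'^\dagger F_\rho(st)v$. Hence $[F_\rho(b'\bullet b)_{11}]=M_\rho$. Equations (7) and (8) finish the proof. ∎

## 5. Special cases

### Commutative semigroups

Here $\tilde\rho=\rho=(e,\chi)$, and $J_\rho$ is a single orbit $G_es_\chi$. We may take $F_\rho(gs_\chi)=\chi(g)|J_\rho|^{-1/2}$. The $\eta_e$ are the primitive idempotents of the algebra of the semilattice of idempotents, and the $y_u$ are Steinberg's Möbius forms. The contribution of $\rho$ in Theorem B becomes
$$\Bigl(\prod_t\frac{|G_et|}{|G_e|}\Bigr)\det A(\chi)\,\Bigl(\sum_{g\in G_e}\overline{\chi(g)}\,y_{gs_\chi}\Bigr)^{m_\rho}.$$
Here $t$ runs over the orbit representatives whose stabilizers lie in $\ker\chi$. The entry $A(\chi)_{s,t}$ is $\chi(g)$ if $st=gs_\chi$, and is zero if $st\notin G_es_\chi$. This is [St1, Theorem 6.14].

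### $\mathscr J$-trivial semigroups

Now the cells are the elements $u\in S$. By Lemma 4(2), $R_u$ and $L_u$ are the one-dimensional modules attached to $u^*$ and $u^+$. Each $F_\rho$ is the indicator function of a point, and $B$ and $B'$ are permutation matrices. Theorems A and B give the following.

**Corollary 5.** *Let $S$ be $\mathscr J$-trivial. Then $\theta_S=0$ unless all of the following hold:*

* *every element has an idempotent identity on each side;*
* *every $\widetilde L_e$ and every $\widetilde R_e$ has a $\mathscr J$-least element;*
* *these two families of least elements form the same set $\Omega$;*
* *$|\widetilde L_{u^*}|=|\widetilde R_{u^+}|$ for all $u\in\Omega$.*

*In that case*
$$\theta_S=\pm\prod_{u\in\Omega}\det\bigl[\delta_{st,u}\bigr]_{s\in\widetilde R_{u^+},\,t\in\widetilde L_{u^*}}\cdot y_u^{\,|\widetilde L_{u^*}|}.$$

### An example that is not a block group

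Let $S=\{1,p,q,b,o\}$, with identity $1$ and zero $o$, and
$$p^2=pq=p,\qquad q^2=qp=q,\qquad pb=qb=b,\qquad bp=bq=b^2=o .$$
Its irreducible representations $\rho_0,\rho_1,\rho_2$ are the indicator functions of $S$, $\{1\}$ and $\{1,p,q\}$. We may take $\varepsilon_{\rho_i}$ to be $o$, $1-p$ and $p-o$ respectively. The multiplicities $m_{\rho_i}$ are $1,2,2$.

The right feet are $\{o\},\{b\},\{p,q\}$, and the left feet are $\{o\},\{p,q\},\{b\}$. So $\rho\mapsto\tilde\rho$ exchanges $\rho_1$ and $\rho_2$. The elements $z_{\rho_i}$ are $o$, $b-o$ and $q-p$. Direct expansion confirms that
$$\theta_S=-x_o\,(x_b-x_o)^2\,(x_q-x_p)^2 .$$
The last factor has two $\mathscr J$-maximal terms, although all subgroups of $S$ are trivial.

### Finite rings

Steinberg proved that the multiplicative monoid of a finite Frobenius ring has nonzero determinant [St1, Corollary 4.4]. We add the converse and the factorization, which extends [W2].

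We use Wood's theorem [W1, Theorem 3.10] that a finite ring $\Lambda$ is Frobenius if and only if its character module $\widehat\Lambda$ is cyclic. A generator is called a generating character.

**Corollary 6.** *Let $\Lambda$ be a finite ring with identity, and work over $\mathbb C$. Then $\theta_\Lambda\ne0$ if and only if $\Lambda$ is a Frobenius ring. In that case let $\psi$ be a generating character, and define the Gauss sums*
$$\gamma_\rho(s)=\frac1{|\Lambda|}\sum_{r\in\Lambda}\psi(-sr)\rho(r).$$
*Then the factorization into irreducibles is*
$$\theta_\Lambda=\det[\psi(st)]\;\prod_\rho\det\Bigl(\sum_s\gamma_\rho(s)\,x_s\Bigr)^{m_\rho}.$$
*Each $\gamma_\rho$ vanishes outside the principal ideal $I_{J_\rho}$ of the monoid, and does not vanish identically on $J_\rho$.*

*Proof.* Suppose that $\theta_\Lambda\ne0$. For a maximal two-sided ideal $\mathfrak m$, let $X=\{t:\mathfrak mt=0\}$ be the corresponding isotypic component of the left socle. The columns of $[x_{st}]$ indexed by $X$ are linearly independent and are constant on the cosets of $\mathfrak m$. Hence $|X|\le|\Lambda/\mathfrak m|$.

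So the left socle embeds in $\Lambda/\operatorname{rad}\Lambda\cong\operatorname{soc}\widehat\Lambda$. Since $\widehat\Lambda$ is injective, this embedding extends to an embedding $\Lambda\to\widehat\Lambda$. It is onto by counting, so $\Lambda$ is Frobenius.

Conversely, if $\psi$ is generating, then $[\psi(st)]$ is the character table of the additive group. So the linear extension of $\psi$ is a Frobenius form, as in [St1]. Take it as $\lambda_0$ in Lemma 3. Fourier inversion shows that a specialization $x$ equals $\lambda_a$, where the coefficient of $r$ in $a$ is $|\Lambda|^{-1}\sum_s\psi(-sr)x_s$.

Thus $\rho(a)=\sum_s\gamma_\rho(s)x_s$, and (2) is the stated formula. By (3), $Z_\rho$ equals $\rho(a)^T$ multiplied by an invertible constant matrix. Irreducibility and the assertions about the support now follow from Theorem A and from $\phi_\rho(z_\rho)=1$. ∎
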